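\documentclass[12pt,twoside]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ms}{\mathbf{M}}
\newcommand{\res}{\,\llcorner\,}

\title{\textbf{\large A Hurwitz theorem for special Legendrian submanifolds\\
and calibrated cones}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

\begin{quote}
\small
\textbf{Abstract.}
We prove that the density of a calibrated cone controls its symmetry group, with no assumption on the dimension, the singularities or the multiplicities.
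In a compact Sasaki-Einstein manifold of dimension $2n+1$, the symmetry group of a special Legendrian cycle of volume $V$ has at most $CV^{n}$ components, and the exponent is optimal.
Only finitely many groups occur below a given volume, up to conjugation.
Similar results hold for associative, coassociative and Cayley cones.
We also show that the area-minimizing hypercones in $\R^N$ have only finitely many symmetry types for each $N$.
The main tool is a quadratic isoperimetric inequality for loops of integral cycles.
\end{quote}

\section{Introduction}
Singularities of calibrated submanifolds, in the sense of Harvey and Lawson~\cite{HL}, are modelled on calibrated cones.
For a complex cone the density is the degree of a projective variety, and the cones of bounded density form finitely many families.
It is a basic problem to decide how much of this boundedness remains in the other calibrated geometries, where there is no algebra to rely on.

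The links of special Lagrangian cones are the special Legendrian submanifolds.
Moriyama~\cite{Mo} studied their moduli space in a Sasaki-Einstein manifold near a given smooth member, together with the action of the automorphism group on it.
Global information is scarce.
Haskins~\cite{H} related the area of special Legendrian tori in $S^5$ to their spectral genus.
In the neighbouring theory of hypersurfaces there are finiteness theorems for stable cones in $\R^8$~\cite{E}, where the links cannot degenerate.
In higher dimension or codimension, links of bounded volume may converge to a singular cycle with multiplicity, and no deformation theory is available at a general such limit.

In this paper we solve the boundedness problem for the symmetry groups.
Let $(M,g)$ be a compact connected Sasaki-Einstein manifold of dimension $2n+1$.
We suppose that the metric cone $C(M)$ has a parallel holomorphic volume form $\Omega$, as it does when $M$ is simply connected.
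Let $\eta$ be the contact form, and let $\psi$ be the $n$-form on $M$ obtained by contracting $\Omega$ with the radial vector field.
The diffeomorphisms preserving $\eta$ and $\psi$ form a compact Lie group $\Aut(\eta,\psi)$, and we fix a norm on its Lie algebra $\mathfrak{aut}(\eta,\psi)$.
For $M=S^{2n+1}$ this group is ${\rm SU}(n+1)$.

A {\it special Legendrian cycle} is a non-zero integral $n$-cycle $X$ in $M$ whose cone is calibrated by the real part of $\Omega$.
Every compact immersed special Legendrian submanifold is an example.
We write $\Vol(X)$ for the mass of $X$, and $\Aut(X)$ for its stabilizer in $\Aut(\eta,\psi)$.
Our first result says that a symmetry near the identity is always part of a continuous symmetry.

\begin{thm}\label{t1}
There is a constant $c>0$, depending only on $M$, with the following property.
Let $X$ be a special Legendrian cycle, and let $v\in\mathfrak{aut}(\eta,\psi)$ satisfy $|v|<c/\Vol(X)$.
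If $\exp v$ preserves $X$, then $\exp sv$ preserves $X$ for every $s\in\R$.
\end{thm}

This leads to an analogue of Hurwitz's theorem, and of the bounds for linear automorphism groups of projective varieties in terms of the degree (see~\cite{YYZ} and the references there).

\begin{thm}\label{t2}
There is a constant $C$, depending only on $M$, such that
\[
\#\,\pi_0(\Aut(X))\le C\Vol(X)^{n}
\]
for every special Legendrian cycle $X$.
For each $V>0$, the groups $\Aut(X)$ with $\Vol(X)\le V$ fall into finitely many conjugacy classes.
\end{thm}

Thus the moduli space of special Legendrian cycles of bounded volume has finitely many orbit types.
Both theorems fail for general minimal submanifolds.
Lawson's surfaces $\xi_{1,k}$ in $S^3$, $k\ge2$, have area less than $8\pi$ and finite symmetry groups of unbounded order~\cite{L,K}.
Many constructions of minimal surfaces follow this pattern, with the order of a rotation as the large parameter.
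Theorem~\ref{t1} shows that no such construction produces special Legendrian submanifolds of bounded volume, in any dimension.

The dependence on the volume cannot be improved.

\begin{thm}\label{t3}
Let $M=S^{2n+1}$ with $n\ge2$.
The order $\Vol(X)^{-1}$ in Theorem~\ref{t1} is optimal among connected immersed special Legendrian submanifolds.
The exponent $n$ in Theorem~\ref{t2} is optimal among finite unions of special Legendrian tori.
\end{thm}

For $n=2$, Heller, Ouyang and Pedit~\cite{HOP} recently constructed embedded special Legendrian Fermat curves of large degree $k$.
They have a symmetry group containing $\Z_k\times\Z_k$, and their area is of order $k$.
By Theorem~\ref{t2} this is the least order of growth which that symmetry allows.

Our argument uses only the existence of a calibration.
The symmetry need not preserve it, and it may be replaced by a sequence of approximate calibrations.
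We call the resulting cycles {\it weakly calibrated} (Definition~\ref{d:weak}).
They include all special Lagrangian, associative, coassociative and Cayley cycles.

\begin{thm}\label{t4}
There is a constant $c=c(N)>0$ with the following property.
Let $T$ be a non-zero weakly calibrated cycle in $\R^N$ whose density at infinity is at most $\Theta$.
If $A\in\mathfrak{so}(N)$ satisfies $\|A\|<c/\Theta$ and $e^A$ preserves $T$, then $e^{sA}$ preserves $T$ for every $s$.
For given $N$ and $\Theta$, the stabilizers of such cycles in ${\rm O}(N)$ fall into finitely many conjugacy classes.
\end{thm}

Here $\|A\|$ is the operator norm, and $T$ need not be a cone.
In codimension one no density bound is needed, and the constant is explicit.

\begin{thm}\label{t5}
Let $E\subset\R^N$ minimize perimeter under compactly supported perturbations.
If $A\in\mathfrak{so}(N)$ satisfies $\|A\|<2/(N+1)$ and $e^AE=E$, then $e^{sA}E=E$ for every $s$.
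Hence the stabilizers in ${\rm O}(N)$ of all such sets, and in particular of all area-minimizing hypercones, fall into finitely many conjugacy classes.
\end{thm}

We know of no earlier bounds of this kind valid in all dimensions outside complex geometry.
We do not prove that special Legendrian cycles of bounded volume form finitely many families.
Nor do we treat area-minimizing cycles of higher codimension which are not weakly calibrated.

A compactness argument shows only that a {\it limit} of more and more symmetric cycles has a continuous symmetry, so we work on the given cycle $T$ itself.
If the time-one map of a Killing field $v$ preserves $T$, then the flow sweeps out an integral cycle $S$ of one dimension higher.
With the help of the calibration, the energy $\int|v^\perp|^2$ of the normal part of $v$ is expressed, up to a small error, as the integral of a small form over $S$.
We then show that $S$ has a filling whose mass is {\it quadratic} in $v^\perp$.
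So the energy is bounded by a small multiple of itself.
The model for this step is the isoperimetric inequality for the symplectic action of short loops~\cite[Section~4.4]{MS}.
The covering argument in its proof is adapted from Allard~\cite{A} and Michael and Simon~\cite{MiS}.

The plan of the paper is the following.
Section 2 contains the general estimate (Proposition~\ref{p:main}) and the group theory which we need.
Section 3 collects facts on Sasaki-Einstein manifolds.
Theorems~\ref{t1}, \ref{t2} and~\ref{t3} are proved in Section 4 (see Theorem~\ref{t:SL} and Propositions~\ref{p:ex1} and~\ref{p:ex2}).
In Section 5 we prove Theorems~\ref{t4} and~\ref{t5} (see Theorems~\ref{t:eucl} and~\ref{t:hyp}), and we treat non-closed forms and minimal Lagrangian submanifolds.

\section{Symmetries of calibrated cycles}
Throughout this section $W$ is a Riemannian manifold of dimension $N$, not necessarily complete, and $1\le p<N$.
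We refer to~\cite{F1,S} for currents.
A {\it $p$-cycle} is a locally integral $p$-current $T$ with $\partial T=0$.
We write $\mu_T$ for its mass measure, $\vec T$ for its orienting unit simple $p$-vector, and $\Ms$ for the mass.
At $\mu_T$-almost every point, a vector $v$ splits into a tangential part $v^\top$ and a normal part $v^\perp$.

\subsection{Weakly calibrated cycles}
\begin{defi}\label{d:weak}
{\rm
A $p$-cycle $T$ in $W$ is {\it weakly calibrated} if for every open set $U\Subset W$ and every $\varepsilon>0$ there is a smooth closed $p$-form $\varphi$ on $U$, of comass at most $1$, such that
\[
\int_U\bigl(1-\varphi(\vec T)\bigr)\,d\mu_T<\varepsilon .
\]
}
\end{defi}
A calibrated cycle is weakly calibrated.
By Stokes' theorem, a weakly calibrated cycle minimizes mass under compactly supported isotopies, and so it is stationary.

The next lemma is a quantitative form of the first cousin principle of calibrated geometry.

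\begin{lem}\label{l:cousin}
On a Euclidean vector space, let $\varphi$ be a $p$-form of comass at most $1$ and $\beta$ a $1$-form.
Let $\sigma$ be a unit simple $p$-vector and $w$ a vector orthogonal to its plane. Then
\[
\bigl|(\beta\wedge\varphi)(w\wedge\sigma)-\beta(w)\bigr|\le|\beta|\,|w|\sqrt{2(1-\varphi(\sigma))}.
\]
\end{lem}
\begin{proof}
We may suppose that $|w|=1$.
Write $\sigma=e_1\wedge\dots\wedge e_p$ with orthonormal vectors such that $\beta(e_j)=0$ for $j\ge2$.
Put $a=\varphi(\sigma)$ and $b=\varphi(w,e_2,\dots,e_p)$.
Evaluating $\varphi$ on $(e_1\cos t+w\sin t)\wedge e_2\wedge\dots\wedge e_p$ gives $a^2+b^2\le1$.
The left-hand side equals $|\beta(w)(a-1)-\beta(e_1)b|$.
This is at most $|\beta|\sqrt{(1-a)^2+b^2}\le|\beta|\sqrt{2-2a}$.
\end{proof}

\subsection{A quadratic isoperimetric inequality}
We consider a $(p+1)$-cycle $S$ and a finite Borel measure $\nu$ such that
\begin{equation}\label{e:thin}
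\mu_S(A)^2\le(\diam A)^p\,\nu(A)
\end{equation}
for Borel sets $A$.
The constants in this subsection depend only on the dimensions.

\begin{lem}\label{l:iso}
Let $S$ be a compactly supported $(p+1)$-cycle in a Euclidean space which satisfies (\ref{e:thin}) for all bounded Borel sets.
Then $S=\partial R$ for a compactly supported integral current $R$ whose mass is at most $C$ times the total mass of $\nu$.
\end{lem}
\begin{proof}
Let $R$ be an integral current of least mass with boundary $S$.
Its restriction to a ball again has least mass for its boundary.
Hence the Federer-Fleming isoperimetric inequality gives a constant $\gamma$ such that
\begin{equation}\label{e:FF}
\mu_R(B)^{\frac{p+1}{p+2}}\le\gamma\,\Ms\bigl(\partial(R\res B)\bigr)
\end{equation}
for every ball $B$.
Fix $a>0$, smaller than the volume of the unit $(p+2)$-ball, such that $2^{p+3}\gamma a\le a^{(p+1)/(p+2)}$.

At $\mu_R$-almost every point $x$ the density of $R$ is at least $1$.
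At such points the numbers
\[
\rho=\rho(x)=\sup\{r>0\mid\mu_R(B(x,r))\ge a r^{p+2}\}
\]
are positive and uniformly bounded. They satisfy
\begin{equation}\label{e:stop}
\mu_R(B(x,\rho))\ge a\rho^{p+2},\qquad \mu_R(B(x,r))<ar^{p+2}\quad(r>\rho).
\end{equation}
By slicing there is $t\in(\rho,2\rho)$ with
\[
\Ms\bigl(\partial(R\res B(x,t))\bigr)\le\mu_S(B(x,2\rho))+\rho^{-1}\mu_R(B(x,2\rho)).
\]
Together with (\ref{e:FF}) and (\ref{e:stop}) this gives
\[
a^{\frac{p+1}{p+2}}\rho^{p+1}\le\gamma\,\mu_S(B(x,2\rho))+2^{p+2}\gamma a\rho^{p+1}.
\]
By the choice of $a$ we get $\mu_S(B(x,2\rho))\ge a\rho^{p+1}$.
Squaring this and using (\ref{e:thin}), we find
\[
\rho^{p+2}\le4^pa^{-2}\,\nu(B(x,2\rho)).
\]
By Vitali's covering lemma there are disjoint balls $B(x_i,2\rho_i)$, with $\rho_i=\rho(x_i)$, such that the balls $B(x_i,10\rho_i)$ cover $\mu_R$-almost every point. Therefore
\[
\Ms(R)\le\sum_i a(10\rho_i)^{p+2}\le C\sum_i\nu(B(x_i,2\rho_i)),
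\]
and the last sum is at most the total mass of $\nu$.
\end{proof}

We shall use a local form of this lemma. Let $B_r$ be the open ball of radius $r$ about the origin of $\R^N$.

\begin{cor}\label{c:iso}
Let $S$ be a $(p+1)$-cycle in $B_2$ which satisfies (\ref{e:thin}) for all Borel sets $A\subset B_2$. Then
\[
|S(\alpha)|\le C\,\nu(B_2)\sup\bigl(|\alpha|+|d\alpha|\bigr)
\]
for every smooth $(p+1)$-form $\alpha$ with compact support in $B_1$.
\end{cor}
\begin{proof}
Choose $t\in(3/2,2)$ such that $S'=S\res B_t$ is an integral current.
Define $j_0,j_1:B_2\to\R^N\times\R$ by $j_0(x)=(x,0)$ and $j_1(x)=(x,t^2-|x|^2)$.
These maps agree on the support of $\partial S'$, so $\widehat S=j_{0\#}S'-j_{1\#}S'$ is a compactly supported cycle.
They are uniformly Lipschitz and do not decrease distances.
Hence $\widehat S$ satisfies (\ref{e:thin}) with the measure $C(j_{0\#}\nu+j_{1\#}\nu)$.
By Lemma~\ref{l:iso}, $\widehat S=\partial R$ with $\Ms(R)\le C\nu(B_2)$.

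Let $y$ be the last coordinate, and fix a compactly supported smooth function $\zeta(y)$ with $\zeta(0)=1$ and $\zeta(y)=0$ for $y\ge1$.
Since $y>1$ on $j_1(B_1)$, we have $S(\alpha)=\widehat S(\zeta\alpha)=R(d(\zeta\alpha))$, and the estimate follows.
\end{proof}

\subsection{The current swept out by a Killing field}
Let $v$ be a complete Killing field on $W$, with flow $f_s$ and dual $1$-form $v^\flat$.
For a $p$-cycle $T$ we put $T_s=f_{s\#}T$ and $\mu_s=\mu_{T_s}$.
Under an integral with respect to $\mu_s$, the symbol $v^\perp$ denotes the part of $v$ normal to $T_s$.
Cartan's formula and $\partial T_s=0$ give
\begin{equation}\label{e:cartan}
\frac{d}{ds}T_s(\alpha)=\int d\alpha(v^\perp\wedge\vec T_s)\,d\mu_s
\end{equation}
for every compactly supported $p$-form $\alpha$.
The flow preserves both $v$ and the metric.
So if $v^\perp=0$ holds $\mu_T$-almost everywhere, then $T_s=T$ for all $s$.

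Let $S$ be the image of $[0,1]\times T$ under the proper map $(s,x)\mapsto f_s(x)$.
This is a locally integral current, and
\begin{equation}\label{e:sweep}
\partial S=T_1-T,\qquad S(\alpha)=\int_0^1\!\!\int\alpha(v^\perp\wedge\vec T_s)\,d\mu_s\,ds .
\end{equation}

\begin{lem}\label{l:energy}
Suppose that $T$ is stationary. Let $\chi\ge0$ be a smooth function with compact support, and let $\varphi$ be a closed $p$-form of comass at most $1$ defined near that support. Put
\begin{gather*}
P=\max_{0\le s\le1}\int|d\chi|^2|v^\perp|^2d\mu_s,\qquad
Q=\max_{0\le s\le1}\int\chi^2|v|^2|v^\perp|^2d\mu_s,\\
D(s)=\int\chi^2\bigl(1-\varphi(\vec T_s)\bigr)d\mu_s .
\end{gather*}
Then
\[
\int_0^1\!\!\int\chi^2|v^\perp|^2d\mu_s\,ds\le S(\chi^2v^\flat\wedge\varphi)+\sqrt{PQ}+\sqrt{2QD(0)} .
\]
\end{lem}
\begin{proof}
We first show that $\varphi$ nearly calibrates $T_s$ if it nearly calibrates $T$.
Each $T_s$ is stationary, and a Killing field has zero divergence along every plane.
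So the first variation in the direction $\chi^2v$ gives $\int d\chi^2(v^\top)\,d\mu_s=0$. It follows that
\[
\frac{d}{ds}\int\chi^2d\mu_s=\int d\chi^2(v)\,d\mu_s=\int d\chi^2(v^\perp)\,d\mu_s .
\]
We subtract (\ref{e:cartan}) for $\alpha=\chi^2\varphi$ and obtain
\[
D'(s)=\int\Bigl(d\chi^2(v^\perp)-(d\chi^2\wedge\varphi)(v^\perp\wedge\vec T_s)\Bigr)d\mu_s .
\]
Lemma~\ref{l:cousin} with $\beta=d\chi^2$ and the Cauchy-Schwarz inequality give $|D'|\le2\sqrt{2PD}$. Hence
\begin{equation}\label{e:D}
\sqrt{D(s)}\le\sqrt{D(0)}+s\sqrt{2P}\qquad(0\le s\le1).
\end{equation}
Next we use Lemma~\ref{l:cousin} with $\beta=v^\flat$. Since $v^\flat(v^\perp)=|v^\perp|^2$, it gives
\[
\int\chi^2|v^\perp|^2d\mu_s\le\int\chi^2(v^\flat\wedge\varphi)(v^\perp\wedge\vec T_s)\,d\mu_s+\sqrt{2QD(s)} .
\]
Integrating over $s$ and using (\ref{e:sweep}) and (\ref{e:D}) proves the lemma.
\end{proof}

We come to the main estimate.

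\begin{prop}\label{p:main}
Let $U_0\Subset U_1\Subset W$ be open sets.
There are constants $\delta_0,C>0$, depending only on $W$, $U_0$ and $U_1$, with the following property.
Let $T$ be a weakly calibrated $p$-cycle, and let $v$ be a complete Killing field such that
\[
f_{1\#}T=T,\qquad\delta:=\sup_{U_1}\bigl(|v|+|\nabla v|\bigr)\le\delta_0 .
\]
Then
\begin{equation}\label{e:main}
\int_{U_0}|v^\perp|^2d\mu_T\le C\,\delta\,\mu_T(U_1)\int_{U_1}|v^\perp|^2d\mu_T .
\end{equation}
\end{prop}
\begin{proof}
We cover $\overline{U_0}$ by finitely many small balls.
It is then enough to treat the case $U_0=B_{1/4}$, where $B_4\Subset U_1$ is a coordinate ball on which the metric is uniformly equivalent to the Euclidean one.
Choose $\delta_0$ so small that $f_s$ moves the points of $B_3$ by less than $1/4$ for $|s|\le1$.
Fix a function $0\le\chi\le1$ with compact support in $B_1$ which equals $1$ on $B_{1/2}$. Put
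\[
\Lambda=\mu_T(U_1),\qquad \mathcal E_i=\int_{U_i}|v^\perp|^2d\mu_T\quad(i=0,1).
\]
For $0\le s\le1$ we have $f_s(U_0)\subset B_{1/2}$ and $f_{-s}(B_2)\subset B_3$. Hence
\begin{equation}\label{e:E}
\mathcal E_0\le\int\chi^2|v^\perp|^2d\mu_s,\qquad\int_{B_2}|v^\perp|^2d\mu_s\le\mathcal E_1 .
\end{equation}

We may suppose that the support of $T$ meets $U_0$.
The monotonicity formula~\cite[\S17]{S} then gives $\Lambda\ge C^{-1}$, and $\mu_T(A)\le C\Lambda(\diam A)^p$ for Borel sets $A\subset B_3$.
Since $f_s$ is an isometry, there is a constant $C_1$ such that
\begin{equation}\label{e:dens}
\mu_s(A)\le C_1\Lambda(\diam A)^p\qquad(A\subset B_2,\ 0\le s\le1).
\end{equation}

The current $S$ is a cycle because $T_1=T$.
By (\ref{e:sweep}), the Cauchy-Schwarz inequality and (\ref{e:dens}), every Borel set $A\subset B_2$ satisfies
\[
\mu_S(A)^2\le\Bigl(\int_0^1\!\!\int_A|v^\perp|\,d\mu_s\,ds\Bigr)^2\le(\diam A)^p\,\nu(A),
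\]
where
\[
\nu(A)=C_1\Lambda\int_0^1\!\!\int_A|v^\perp|^2d\mu_s\,ds .
\]
By (\ref{e:E}) we have $\nu(B_2)\le C_1\Lambda\mathcal E_1$.

Let $\varphi$ be any closed $p$-form on $U_1$ of comass at most $1$, and put $\alpha=\chi^2v^\flat\wedge\varphi$.
Since $d\alpha=d(\chi^2v^\flat)\wedge\varphi$, we have $|\alpha|+|d\alpha|\le C\delta$ with $C$ independent of $\varphi$.
Corollary~\ref{c:iso} now gives
\begin{equation}\label{e:Salpha}
|S(\alpha)|\le C\delta\Lambda\mathcal E_1 .
\end{equation}
In Lemma~\ref{l:energy} we have $P\le C\mathcal E_1$ and $Q\le\delta^2\mathcal E_1$. Therefore
\[
\mathcal E_0\le C\delta\Lambda\mathcal E_1+C\delta\mathcal E_1+\delta\sqrt{2\mathcal E_1D(0)} .
\]
As $T$ is weakly calibrated, $D(0)$ can be made arbitrarily small by the choice of $\varphi$.
Since $\Lambda\ge C^{-1}$, this proves (\ref{e:main}).
\end{proof}

\subsection{Separated subgroups}
Let $G$ be a compact Lie group with a bi-invariant metric and Lie algebra $\mathfrak g$.

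\begin{defi}
{\rm
A closed subgroup $H\subset G$ is {\it $\varepsilon$-separated} if every $v\in\mathfrak g$ with $|v|<\varepsilon$ and $\exp v\in H$ lies in the Lie algebra of $H$.
}
\end{defi}

The following lemma is a variation on classical theorems of Jordan and of Montgomery and Zippin.

\begin{lem}\label{l:group}
Let $0<\varepsilon\le1$.
\begin{enumerate}
\item[(i)] An $\varepsilon$-separated subgroup has at most $C\varepsilon^{-\rank G}$ components, where $C$ depends only on $G$ and its metric.
\item[(ii)] There are only finitely many conjugacy classes of $\varepsilon$-separated subgroups.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $H$ be $\varepsilon$-separated. It has a finite subgroup $F$ which meets every component.
Indeed, the normalizer in $H$ of a maximal torus $T_H$ meets every component, and it is an extension of a finite group, say of order $q$, by $T_H$.
The class of this extension is killed by $q$. Hence it comes from an extension by the $q$-torsion subgroup of $T_H$, which we take as $F$.

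Embed $G$ in a unitary group.
By the lemma of Frobenius used in the proof of Jordan's theorem~\cite[\S36]{CR}, there is $\varepsilon_0>0$, independent of $F$, such that the elements of $F$ within distance $\varepsilon_0$ of the identity commute.
If $\varepsilon_0$ is small, their logarithms lie in $\mathfrak g$ and are given by the usual power series, so they commute as well.
Hence these elements lie in a maximal torus $T_G$ of $G$.
Representatives of different cosets of $F\cap T_G$ in $F$ are at least $\varepsilon_0$ apart. So the index of $F\cap T_G$ in $F$ is bounded in terms of $G$.

It remains to count the components of $H$ which meet $T_G$.
Points in different components of $H$ are at least $\varepsilon$ apart, and all maximal tori of $G$ are isometric.
So there are at most $C\varepsilon^{-\dim T_G}$ such components.

(ii) Let $H_j$ be a sequence of $\varepsilon$-separated subgroups.
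After passing to a subsequence, it converges in the Hausdorff metric to a closed subgroup $H$.
By the theorem of Montgomery and Zippin~\cite[Corollary~II.5.6]{B}, a subgroup contained in a sufficiently small neighbourhood of $H$ is conjugated into $H$ by an element as near to the identity as we please.
So we may assume that $H_j\subset H$ and still $H_j\to H$.

Let $w_1,\dots,w_l$ be a basis of the Lie algebra $\mathfrak h$ of $H$, whose vectors are shorter than $\varepsilon$ and than the injectivity radius of $H$.
There are $w_{ij}\in\mathfrak h$ with $\exp w_{ij}\in H_j$ and $w_{ij}\to w_i$ as $j\to\infty$.
For large $j$ these vectors span $\mathfrak h$, and by separation they lie in the Lie algebra of $H_j$.
Also $H_j$ meets every component of $H$ for large $j$, and so $H_j=H$.
Thus there is no infinite sequence of pairwise non-conjugate $\varepsilon$-separated subgroups.
\end{proof}

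\section{Sasaki-Einstein manifolds}
We recall the setting of~\cite{Mo}; see also~\cite{BG}.
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $2n+1$.
We suppose that its cone $C(M)=(\R_{>0}\times M,\,dr^2+r^2g)$ is K\"ahler and has a parallel holomorphic volume form $\Omega$, normalized so that the real part $\Omega^{\rm Re}$ has comass $1$.

\subsection{Special Legendrian cycles}
The K\"ahler form and the holomorphic volume form of the cone are
\[
\omega=\tfrac12d(r^2\eta),\qquad\Omega=\Bigl(\frac{dr}{r}+\sqrt{-1}\,\eta\Bigr)\wedge r^{n+1}\psi .
\]
Here $d\psi=(n+1)\sqrt{-1}\,\eta\wedge\psi$, and the Reeb vector field $\xi$ satisfies $i_\xi\psi=0$.
An $n$-cycle $X$ in $M$ determines the $(n+1)$-cycle $C(X)=\R_{>0}\times X$ in $C(M)$.

\begin{defi}
{\rm
A non-zero $n$-cycle $X$ in $M$ is {\it special Legendrian} if $C(X)$ is calibrated by $\Omega^{\rm Re}$.
Equivalently, $\psi^{\rm Re}(\vec X)=1$ almost everywhere.
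}
\end{defi}
A compact immersed $n$-manifold on which $\eta$ and $\psi^{\rm Im}$ vanish, oriented by $\psi^{\rm Re}$, defines such a cycle. Its mass is the Riemannian volume.

\subsection{The automorphism group}
The pair $(\eta,\psi)$ determines $\omega$ and $\Omega$, and hence $g$.
So $\Aut(\eta,\psi)$ is a closed subgroup of the compact Lie group ${\rm Isom}(M,g)$.
The following fact is standard.

\begin{lem}\label{l:rank}
The rank of $\Aut(\eta,\psi)$ is at most $n$.
\end{lem}
\begin{proof}
A torus of dimension $l$ in $\Aut(\eta,\psi)$ commutes with the Killing field $\xi$.
Its Lie algebra does not contain $\xi$, since $L_\xi\psi=(n+1)\sqrt{-1}\,\psi$.
Together they generate a torus of dimension at least $l+1$ which preserves $\eta$.
Its action on $(C(M),\omega)$ is effective and Hamiltonian, so $l+1\le n+1$.
\end{proof}

\section{Symmetries of special Legendrian submanifolds}

\subsection{The Hurwitz bound}
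We first prove a statement about the links of all weakly calibrated cones.

\begin{thm}\label{t:cone}
Let $M$ be a compact connected Riemannian manifold, and let $G$ be a closed group of isometries of $M$.
There are constants $c,C>0$ with the following property.
Let $X$ be a non-zero cycle in $M$ whose cone is weakly calibrated in $C(M)$, and let $G_X$ be its stabilizer in $G$.
Then $G_X$ is $c/\Vol(X)$-separated, and
\[
\#\,\pi_0(G_X)\le C\Vol(X)^{\rank G}.
\]
For each $V$, the groups $G_X$ with $\Vol(X)\le V$ fall into finitely many conjugacy classes.
\end{thm}
\begin{proof}
We apply Proposition~\ref{p:main} with $W=C(M)$, $T=C(X)$ and
\[
U_0=\{1<r<2\},\qquad U_1=\{1/2<r<4\}.
\]
The number $\mu_T(U_1)$ is a dimensional multiple of $\Vol(X)$.
By the monotonicity formula, $\Vol(X)$ has a positive lower bound depending only on $M$.

Let $v\in\mathfrak g$ satisfy $|v|<c/\Vol(X)$ and $\exp v\in G_X$.
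It extends to a complete Killing field on $C(M)$ with $\delta\le C|v|$. In particular $\delta\le\delta_0$ if $c$ is small.
The function $|v^\perp|^2$ on $C(X)$ is homogeneous of degree two.
So its integrals over $U_0$ and $U_1$ differ by a dimensional factor, and (\ref{e:main}) becomes
\[
\int_{U_0}|v^\perp|^2d\mu_T\le C'\,|v|\Vol(X)\int_{U_0}|v^\perp|^2d\mu_T ,
\]
with $C'$ independent of $X$ and $v$.
If $C'c<1$, then $v^\perp=0$ almost everywhere on $U_0$, and hence on the whole cone.
By (\ref{e:cartan}) the flow of $v$ preserves $X$.
Thus $G_X$ is $c/\Vol(X)$-separated.
After decreasing $c$ we have $c/\Vol(X)\le1$, and the other assertions follow from Lemma~\ref{l:group}.
\end{proof}

We take $G=\Aut(\eta,\psi)$ and use Lemma~\ref{l:rank} together with the lower bound on $\Vol(X)$. This gives Theorems~\ref{t1} and~\ref{t2}.

\begin{thm}\label{t:SL}
Let $M$ be as in Section 3.
For every special Legendrian cycle $X$, the group $\Aut(X)$ is $c/\Vol(X)$-separated in $\Aut(\eta,\psi)$ and has at most $C\Vol(X)^n$ components.
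For each $V$, only finitely many conjugacy classes of groups $\Aut(X)$ occur with $\Vol(X)\le V$.
$\hfill\Box$
\end{thm}

Theorem~\ref{t:cone} applies equally to the exceptional geometries.
The stabilizer in $G_2$ of an associative or coassociative cone of density $\Theta$ in $\R^7$ has at most $C\Theta^2$ components.
The stabilizer in ${\rm Spin}(7)$ of a Cayley cone in $\R^8$ has at most $C\Theta^3$ components.

\subsection{Examples}
Let $M=S^{2n+1}\subset\C^{n+1}$ with $n\ge2$.
We shall use the following observation twice.
Suppose that the flow of $v\in\mathfrak{su}(n+1)$ preserves the image of a compact Legendrian immersion.
Then $v$ is tangent to the immersion, since otherwise the flow would sweep out a set of dimension $n+1$.
Hence the Hermitian form $\eta(v)$ vanishes on the image.

The first examples are cones of a type found by Joyce~\cite[\S9]{J}.

\begin{prop}\label{p:ex1}
For $k\ge2$ there are special Legendrian immersions $X_k$ of $S^1\times S^{n-1}$ with $\Vol(X_k)\le Ck$, and elements $v_k\in\mathfrak{su}(n+1)$ with $|v_k|\le C/k$, such that $\exp v_k$ preserves $X_k$ but the flow of $v_k$ does not.
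\end{prop}
\begin{proof}
Put $a=k(1,\dots,1,-n)+(1,-1,0,\dots,0)$, so that $\sum a_j=0$. Let
\[
\Sigma_k=\Bigl\{x\in S^n\subset\R^{n+1}\Bigm|\sum a_jx_j^2=0,\ x_{n+1}>0\Bigr\}.
\]
This is an $(n-1)$-sphere, and it converges smoothly as $k\to\infty$.
Consider the map
\[
(\R/2\pi\Z)\times\Sigma_k\to S^{2n+1},\qquad(t,x)\mapsto\bigl(e^{\sqrt{-1}a_jt}x_j\bigr)_j .
\]
Write $ax=(a_jx_j)_j$, which is a non-zero vector.
The tangent space of the cone over this map is the image under $\diag(e^{\sqrt{-1}a_jt})\in{\rm SU}(n+1)$ of
\[
\sqrt{-1}\,\R\,ax\oplus\{y\in\R^{n+1}\mid y\perp ax\}.
\]
This is a Lagrangian plane on which $\Omega$ is purely imaginary.
After multiplication by a suitable unit scalar, the map is therefore a special Legendrian immersion $X_k$.
Its volume is $2\pi\int_{\Sigma_k}|ax|\le Ck$.

Translation of $t$ by $2\pi/k$ is the action of $\exp v_k$, where
\[
v_k=\frac{2\pi\sqrt{-1}}{k}\diag(1,-1,0,\dots,0).
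\]
The function $\eta(v_k)$ is a non-zero multiple of $x_1^2-x_2^2$, which does not vanish identically on $\Sigma_k$.
So the flow of $v_k$ does not preserve $X_k$.
\end{proof}

\begin{prop}\label{p:ex2}
For $k\ge5$ there is a finite sum $X_k$ of special Legendrian tori, with $\Vol(X_k)\le Ck$, such that $\Aut(X_k)$ is a finite group of order at least $k^n$.
\end{prop}
\begin{proof}
Let $\mathbb T\subset{\rm SU}(n+1)$ be the diagonal torus.
Let $Y$ be the special Legendrian torus of Harvey and Lawson~\cite[III.3.A]{HL}. It is an orbit of $\mathbb T$ on which $|z_j|^2=1/(n+1)$ for all $j$.

For $1\le i\le n$, let $u_i$ be the real rotation through the angle $\pi/4$ in the coordinates $(z_i,z_{n+1})$, and put $Y_i=u_iY$.
The group $\mathbb T_i=\{t\in\mathbb T\mid t_i=t_{n+1}\}$ commutes with $u_i$, and so it preserves $Y_i$.
On $Y_i$ we have
\begin{equation}\label{e:Yi}
|z_j|^2=\frac1{n+1}\quad(j\ne i,n+1),\qquad|z_i|^2+|z_{n+1}|^2=\frac2{n+1},
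\end{equation}
and $|z_i|$ is not constant.
Let $\Gamma\cong\Z_k^n$ be the $k$-torsion subgroup of $\mathbb T$, and set
\[
X_k=\sum_{i=1}^n\ \sum_{\gamma\in\Gamma/(\Gamma\cap\mathbb T_i)}\gamma Y_i .
\]
The index of $\Gamma\cap\mathbb T_i$ in $\Gamma$ is at most $k$. Hence $\Vol(X_k)\le nk\Vol(Y)$, and $\Gamma\subset\Aut(X_k)$.

To prove that $\Aut(X_k)$ is finite, we show that the space $\mathcal H$ of polynomials $\sum h_{jl}z_j\bar z_l$ vanishing on the support of $X_k$ is zero.
This space is invariant under $\Gamma$.
Since $k\ge5$, the monomials $z_j\bar z_l$ with $j\ne l$ transform under $\Gamma$ by distinct non-trivial characters.
None of them vanishes identically on $Y_1$.
Hence every element of $\mathcal H$ has the form $\sum h_j|z_j|^2$.
By (\ref{e:Yi}), its vanishing on $Y_i$ gives $h_i=h_{n+1}$ and $\sum h_j=0$.
This holds for all $i$, so $\mathcal H=0$.
\end{proof}

These two propositions prove Theorem~\ref{t3}.

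\section{Further results}

\subsection{Calibrated cycles in Euclidean space}
The density at infinity of a stationary $p$-cycle $T$ in $\R^N$ is the supremum over $r$ of $\mu_T(B_r)/(\omega_pr^p)$, where $\omega_p$ is the volume of the unit $p$-ball.
It is at least $1$ when $T\ne0$.
The next theorem applies, for instance, to asymptotically conical special Lagrangian submanifolds.

\begin{thm}\label{t:eucl}
Let $T\ne0$ be a weakly calibrated cycle in $\R^N$ whose density at infinity is at most $\Theta$.
Then its stabilizer in ${\rm O}(N)$ is $c/\Theta$-separated, where $c=c(N)>0$.
\end{thm}
\begin{proof}
Let $v(x)=Ax$, where $\|A\|<c/\Theta$ and $e^A$ preserves $T$. Put $\mathcal E(r)=\int_{B_r}|v^\perp|^2d\mu_T$.
We apply Proposition~\ref{p:main}, with $U_0=B_1$ and $U_1=B_2$, to the dilations of $T$.
If $c$ is small enough, then
\[
\mathcal E(r)\le C\|A\|\Theta\,\mathcal E(2r)\le2^{-p-3}\mathcal E(2r)\qquad(r>0).
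\]
On the other hand $\mathcal E(r)=O(r^{p+2})$ as $r\to\infty$.
Iterating the inequality gives $\mathcal E(r)=0$ for every $r$. By (\ref{e:cartan}) the flow of $v$ preserves $T$.
\end{proof}
Together with Lemma~\ref{l:group}, this proves Theorem~\ref{t4}.

\subsection{Area-minimizing hypersurfaces}
Let $E\subset\R^N$ minimize perimeter under compactly supported perturbations, and let $T=\partial[\![E]\!]$ be its oriented boundary.
We identify sets which differ by a null set.
The following lemma is an instance of Federer's duality theory~\cite{F2}. We include the short proof.

\begin{lem}\label{l:dual}
The cycle $T$ is weakly calibrated.
\end{lem}
\begin{proof}
Let $B$ be an open ball.
We give the continuous $(N-1)$-forms on $\overline B$ the supremum of the comass as a norm.
Let $m$ be the norm of the functional $T\res B$ on the subspace of restrictions of smooth closed forms on $\R^N$.
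It suffices to show that $m\ge\mu_T(B)$.

By the Hahn-Banach theorem there is a real current $T'$ of mass $m$, supported in $\overline B$, which agrees with $T\res B$ on closed forms.
Then $T'-T\res B$ has no boundary. So it is the boundary of the $N$-current given by a function $u$ of bounded variation which vanishes outside $\overline B$.
For $0<t<1$, the set $\{1_E+u>t\}$ agrees with $E$ outside $\overline B$.
For a larger concentric ball $B'$, the minimality of $E$ and the coarea formula give
\[
\mu_T(B')\le|D(1_E+u)|(B')\le m+\mu_T(B'\setminus B).
\]
Hence $m\ge\mu_T(B)$.
\end{proof}

\begin{thm}\label{t:hyp}
If $A\in\mathfrak{so}(N)$ satisfies $\|A\|<2/(N+1)$ and $e^AE=E$, then $e^{sA}E=E$ for every $s$.
\end{thm}
\begin{proof}
We may suppose that $A\ne0$. Let $v(x)=Ax$.
There are no non-zero currents of dimension $N+1$ in $\R^N$.
So the homotopy formula shows that the current in (\ref{e:sweep}) is $S=[\![e^AE]\!]-[\![E]\!]=0$.

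We apply Lemma~\ref{l:energy} to a radial function $\chi$.
The integrals of $|v^\perp|^2$ which occur there do not depend on $s$, and by Lemma~\ref{l:dual} we can let $D(0)$ tend to zero. Since $|v|\le\|A\|\,|x|$, we obtain
\[
\int\chi^2|v^\perp|^2d\mu_T\le\|A\|\Bigl(\int|d\chi|^2|v^\perp|^2d\mu_T\Bigr)^{\frac12}\Bigl(\int\chi^2|x|^2|v^\perp|^2d\mu_T\Bigr)^{\frac12}.
\]
Comparison with $E\setminus B_r$ gives $\mu_T(B_r)\le Cr^{N-1}$.
So the inequality extends by approximation to $\chi=e^{-|x|^2/2t}$ for $t>0$.
In terms of
\[
I(t)=\int e^{-|x|^2/t}\,|v^\perp|^2d\mu_T ,
\]
it reads $I(t)\le\|A\|\,t\,I'(t)$.
Hence $t^{-1/\|A\|}I(t)$ is non-decreasing.
The area bound gives $I(t)\le Ct^{(N+1)/2}$, and $1/\|A\|>(N+1)/2$ by assumption.
Therefore $I=0$.
By (\ref{e:cartan}) the flow of $v$ preserves $T$, and so it preserves $E$.
\end{proof}

Theorem~\ref{t5} follows from this theorem and Lemma~\ref{l:group}.
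For example, if $E$ is invariant under the rotation of a coordinate plane through $2\pi/k$ with $k>\pi(N+1)$, then it is invariant under all rotations of that plane.

\subsection{Forms which are not closed}
The calibration need not be closed if the symmetries preserve it.
This covers, for instance, pseudoholomorphic curves in compact almost Hermitian manifolds.

\begin{thm}
Let $W$ be a compact Riemannian manifold and $\varphi$ a smooth $p$-form of comass at most $1$.
Let $G$ be the group of isometries preserving $\varphi$.
There is $c>0$ such that, for every non-zero $p$-cycle $T$ with $\varphi(\vec T)=1$ almost everywhere, the stabilizer of $T$ in $G$ is $c/\Ms(T)$-separated.
\end{thm}
\begin{proof}
Let $w$ be any vector field, with flow $\phi_t$.
The function $\Ms(\phi_{t\#}T)-(\phi_{t\#}T)(\varphi)$ has a minimum at $t=0$, so the first variation of $T$ in the direction $w$ equals $T(i_wd\varphi)$.
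Thus the mean curvature of $T$ is bounded in terms of $d\varphi$.
The monotonicity formula therefore gives (\ref{e:dens}) and a lower bound for $\Ms(T)$.

For $v\in\mathfrak g$ we have $\varphi(\vec T_s)=1$ for all $s$.
In place of Lemma~\ref{l:energy}, we get from Lemma~\ref{l:cousin} the identity
\[
\int_0^1\!\!\int\chi^2|v^\perp|^2d\mu_s\,ds=S(\chi^2v^\flat\wedge\varphi).
\]
If $v$ is small and $\exp v$ preserves $T$, then (\ref{e:Salpha}) holds as before, with a constant which now also depends on $d\varphi$.
Hence (\ref{e:main}) holds with $U_0=U_1=W$.
It forces $v^\perp=0$ when $|v|\,\Ms(T)$ is small enough.
\end{proof}

\subsection{Minimal Lagrangian submanifolds}
Let $Z$ be a compact connected K\"ahler-Einstein manifold of complex dimension $n$ with positive scalar curvature.
Let $\iota:L\to Z$ be a minimal Lagrangian immersion of a compact manifold.
We write $\Aut(L)$ for the group of holomorphic isometries $f$ of $Z$ such that $f\circ\iota=\iota\circ h$ for some isometry $h$ of $L$.

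\begin{cor}
The group $\Aut(L)$ has at most $C\Vol(L)^n$ components, where $C$ depends only on $Z$.
For each $V$, only finitely many conjugacy classes of such groups occur with $\Vol(L)\le V$.
\end{cor}
\begin{proof}
After scaling the metric of $Z$, the unit circle bundle $M$ of the canonical bundle is a Sasaki-Einstein manifold~\cite{BG}.
Its form $\eta$ is a constant multiple of the connection form, and we can take for $\psi$ a real constant multiple of the tautological $n$-form.
The group $G$ of holomorphic isometries of $Z$ lifts to a closed subgroup of $\Aut(\eta,\psi)$.

Over each $x\in L$ there are two unit $(n,0)$-forms which are real on $T_xL$.
They define an immersion $X$ of the orientation double cover of $L$ into $M$.
The connection form restricts on $X$ to a multiple of the mean curvature form of $L$, which vanishes.
Hence $X$ is special Legendrian, and $\Vol(X)=2\Vol(L)$.

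Every element of $\Aut(L)$ preserves $X$.
Conversely, if the flow of $v\in\mathfrak g$ preserves $X$, then $v$ is tangent to $X$ and hence to $\iota$.
It then lifts to a Killing field on $L$, and its flow lies in $\Aut(L)$.
By Theorem~\ref{t:SL}, the group $\Aut(L)$ is therefore $c/\Vol(L)$-separated in $G$.
The corollary follows from Lemmas~\ref{l:group} and~\ref{l:rank}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
W. K. Allard,
\textit{On the first variation of a varifold},
Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{BG}
C. P. Boyer and K. Galicki,
\textit{Sasakian Geometry},
Oxford University Press, Oxford, 2008.

\bibitem{B}
G. E. Bredon,
\textit{Introduction to Compact Transformation Groups},
Academic Press, New York, 1972.

\bibitem{CR}
C. W. Curtis and I. Reiner,
\textit{Representation Theory of Finite Groups and Associative Algebras},
Interscience, New York, 1962.

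\bibitem{E}
N. Edelen,
\textit{Degeneration of $7$-dimensional minimal hypersurfaces which are stable or have a bounded index},
Arch. Ration. Mech. Anal. \textbf{248} (2024).

\bibitem{F1}
H. Federer,
\textit{Geometric Measure Theory},
Springer, New York, 1969.

\bibitem{F2}
H. Federer,
\textit{Real flat chains, cochains and variational problems},
Indiana Univ. Math. J. \textbf{24} (1974), 351--407.

\bibitem{HL}
R. Harvey and H. B. Lawson,
\textit{Calibrated geometries},
Acta Math. \textbf{148} (1982), 47--157.

\bibitem{H}
M. Haskins,
\textit{The geometric complexity of special Lagrangian $T^2$-cones},
Invent. Math. \textbf{157} (2004), 11--70.

\bibitem{HOP}
S. Heller, C. Ouyang and F. Pedit,
\textit{Embedded special Legendrian surfaces in $\mathbb S^5$},
arXiv:2604.21521.

\bibitem{J}
D. D. Joyce,
\textit{Special Lagrangian $m$-folds in $\C^m$ with symmetries},
Duke Math. J. \textbf{115} (2002), 1--51.

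\bibitem{K}
R. Kusner,
\textit{Comparison surfaces for the Willmore problem},
Pacific J. Math. \textbf{138} (1989), 317--345.

\bibitem{L}
H. B. Lawson,
\textit{Complete minimal surfaces in $S^3$},
Ann. of Math. (2) \textbf{92} (1970), 335--374.

\bibitem{MS}
D. McDuff and D. Salamon,
\textit{$J$-holomorphic Curves and Symplectic Topology},
2nd ed., American Mathematical Society, Providence, 2012.

\bibitem{MiS}
J. H. Michael and L. M. Simon,
\textit{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$},
Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem{Mo}
T. Moriyama,
\textit{Deformations of special Legendrian submanifolds in Sasaki-Einstein manifolds},
arXiv:1306.2764.

\bibitem{S}
L. Simon,
\textit{Lectures on Geometric Measure Theory},
Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, Canberra, 1983.

\bibitem{YYZ}
S. Yang, X. Yu and Z. Zhu,
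\textit{On automorphism groups of smooth hypersurfaces},
arXiv:2405.09505.

\end{thebibliography}
\end{document}
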